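# Four-dimensional bi-rational maps with a second invariant of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the fourth-order recurrences defined, in the scheme of Joshi and Viallet, by a symmetric polynomial invariant of degree pattern $(1,m,m,1)$. For every $m\ge3$ we find all those that have a second polynomial invariant, of any degree. They form eighteen families, which contain the six main maps of Gubbiotti, Joshi, Tran and Viallet.

## 1. Introduction

This paper solves a classification problem for bi-rational maps in four dimensions with two polynomial invariants. The first invariant is affine in the extreme variables and defines the map. The second is arbitrary.

In the plane, the basic maps with an invariant are the QRT maps [1]. Capel and Sahadevan [2] carried their construction to four dimensions, but that class misses the autonomous members of the additive discrete Painlevé hierarchies [3]. Joshi and Viallet [4] showed that the fourth-order members have invariants of degree patterns $(1,3,3,1)$ and $(2,4,4,2)$. They also gave a scheme for producing similar maps.

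The closest result to ours is due to Gubbiotti, Joshi, Tran and Viallet [5]; see also [6]. They took the first invariant in an eleven-parameter space of polynomials of pattern $(1,3,3,1)$ and required the second to have pattern $(2,4,4,2)$. They found six maps (P.i)–(P.vi), together with their duals. Gubbiotti [7] then classified the variational additive recurrences, recovering (P.iv)–(P.vi). These three maps were related to Volterra lattices and curves of genus two in [8, 9].

Theorem 1 removes three restrictions of [5]:

- the eleven-parameter ansatz;
- the bound on the degree of the first invariant in the middle variables;
- every degree condition on the second invariant.

New maps appear even inside the ansatz. Since no degree is prescribed, the problem is no longer a finite polynomial system. We use leading forms instead, and we follow singularities through the iteration in the spirit of singularity confinement [10].

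Section 2 contains the definitions and basic lemmas. Section 3 states the classification and proves that the list is complete. Section 4 gives the invariants of the listed maps, and Section 5 summarises the results and their limits.

## 2. Setting

### 2.1. The maps

We write
$$s=w_1,\quad t=w_2,\quad s'=w_3,\quad \underline t=w_0,\quad \xi=w_3-w_1,\quad \eta=w_0-w_2,$$
$$x_j=w_j+w_{j+1},\quad v_j=w_jw_{j+1},\quad x=x_1,\quad v=v_1 .$$
A tilde exchanges $s$ and $t$. The *degree pattern* of a polynomial lists its degrees in $w_0,\dots,w_3$.

**Definition 1** (cf. [4, §4]). A polynomial $I$ of pattern $(1,m,m,1)$ is *admissible* if it is fixed by $\iota:w_j\mapsto w_{3-j}$ and $w_3-w_1$ divides $I(w_1,\dots,w_4)-I(w_0,\dots,w_3)$.

Write $I=C-A\xi\eta+b\xi+\tilde b\eta$. At $w_3=w_1$ the difference above equals $\tilde b\,(w_4-w_0)$. So the admissible polynomials are
$$I=C(s,t)-A(s,t)\,\xi\eta,\qquad m=\max(\deg_sC,\ 1+\deg_sA),\tag{1}$$
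with $A\neq0$ and $C$ symmetric. The remaining factor of the difference defines the bi-rational map
$$A(w_2,w_3)(w_4-w_2)+A(w_1,w_2)(w_0-w_2)+\frac{C(w_3,w_2)-C(w_1,w_2)}{w_3-w_1}=0.\tag{2}$$
We work up to a common affine change of the $w_j$ and an affine change of $I$.

Let $\mathbb K$ be an algebraic closure of $\mathbb C(h)$. On the level set $I=h$ we use the coordinates $s,t,\xi$. With $E=C-h$ and $F=E/A$ we have
$$\xi\eta=F(s,t),\qquad w_0+w_4-2w_2+\frac{F(w_3,w_2)-F(w_1,w_2)}{w_3-w_1}=0.\tag{3}$$
The reflection $\sigma:w_j\mapsto w_{4-j}$ fixes $t$ and exchanges $s,s'$. The reflection $\sigma'=\iota\sigma\iota$ fixes $s$ and exchanges $t,\underline t$. Together $\iota$ and $\sigma$ generate all shifts and reflections of the index.

If $J$ is a polynomial invariant independent of $I$, so is one of $J+\iota^*J$ and $J\,\iota^*J$. We therefore assume that $J$ is fixed by $\iota$ and $\sigma$. We may replace $J$ by $J^2$ when convenient.

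### 2.2. Invariants on a level set

Write $A=g(s)g(t)B$, where $B$ has no factor in one variable only. Put
$$\beta=\deg_sB,\qquad \gamma=\deg_sC,\qquad \delta=\deg g,\qquad d=\gamma-\beta-\delta=\deg_sF .$$
For $B,C,F,R,S$, a numerical subscript $i$ denotes the coefficient of $s^i$ in the expansion at $s=\infty$. For a Laurent polynomial in $\xi$, we write $k_+$ and $-k_-$ for its extreme exponents, and $k=k_++k_-$.

**Lemma 1.** *Let $\Theta=\sum\Theta_i\xi^i$ be $\sigma$-invariant, with coefficients rational in $s$. Then $k_-$ is even, the $\Theta_i$ are polynomials in $s$, and*
$$\deg_s\Theta_{k_+}\le k,\qquad \deg_s\Theta_{-k_-}\le 2k,\qquad \Theta_{1-k_-}=\tfrac12\partial_s\Theta_{-k_-}.$$
*If one bound is attained, then $\Theta_{k_+}=c(s^k+c's^{k-1}+\cdots)$ and $\Theta_{-k_-}=c(s^{2k}+2c's^{2k-1}+\cdots)$.*

*Proof.* The function $P=\xi^{k_-}\Theta$ is a polynomial of degree $k$ in $s'$, and $P(s',s)=(-1)^{k_-}P(s,s')$. So it is also a polynomial in $s$. The sign is $+$, because $P(s,s)=\Theta_{-k_-}\ne0$. All the claims are read off from the symmetric polynomial $P$. ∎

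**Lemma 2.** *We have $J=\sum_{|i|\le n}J_i\xi^i$, with $n>0$ even and $J_{\pm n}\ne0$. For $i\ge0$ there are $\ell_i\in\mathbb K[s,t]$ such that*
$$J_i=\ell_i\,(g(t)B)^i,\qquad J_{-i}=\tilde\ell_i\,(E/g(t))^i .$$
*Let $\ell=\ell_n$, and let $M$ be the degree of $J$ in $(s,\xi)$. Then $M\le 3n$, and*
$$\deg_s\ell\le M-(1+\beta)n,\qquad \deg_t\ell\le M-(\gamma-1)n,\tag{4}$$
$$g(t)\ \text{ divides }\ E\,\partial_s\tilde\ell+n\tilde\ell\,\partial_sC .\tag{5}$$

*Proof.* The symmetry $\iota$ gives $J_{-i}=\tilde J_iF^i$. By Lemma 1, $J_i$ is a polynomial in $s$ and $J_iF^i$ is a polynomial in $t$. Since $E$ is coprime to $A$ and has no factor in $t$ alone, $\ell_i$ has no poles. If $n=0$, then $J_0$ is symmetric and independent of $s$, hence constant. The rest follows from Lemma 1. ∎

In particular $\beta\le2$ and $\gamma\le4$.

**Lemma 3.** *Let $t_0$ be a root of $g$ of multiplicity $e$, and let $\gamma_0=\deg E(s,t_0)$.*

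(a) *If $\gamma_0\ge2$, then $(s-t_0)^{ei}$ divides $\ell_i$ for all $i$.*

(b) *If $\gamma_0=1$, then $(s-t_0)^{en/2}$ divides $\ell$.*

(c) *Let $\gamma=3$ and $e=1$, and let $t_0$ be a multiple root of $C_3$. Let $\omega\in\{2,3\}$. Suppose that $\deg_s\ell_i+\beta i<L$ for $i>0$, and that $\deg_s\tilde\ell_i+\omega i\le L$ for $i\ge0$. If $\deg\tilde\ell_i(s,t_0)+\omega i=L$ for some $i$, then $L=\omega i$.*

*Proof.* Suppose $J$ has a pole at $t=t_0$, with leading coefficient $\Theta$. Then $k_+<0$, and the order of the pole is at most $-ek_+$. Lemma 1 gives $\gamma_0k_-\le2k$. This is impossible if $\gamma_0\ge2$, and it gives $-k_+\le n/2$ if $\gamma_0=1$. This proves (a) and (b).

For (c), give $s,\xi$ weight $1$ and $t-t_0$ the negative weight $\gamma_0-1-\omega$. The leading form of $E$ is then a multiple of $s^{\gamma_0}$. Moreover $E/(g\xi)$ has weight $\omega$, and $gB\xi$ has weight at most $\beta$. So the leading form of $J$ is a sum of terms $c_i\,s^{L-\omega i+\gamma_0i}\big((t-t_0)\xi\big)^{-i}$. Each term is $\sigma$-invariant, so its exponent of $s$ vanishes. ∎

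### 2.3. Leading forms

Give $s,\xi$ weight $1$ and $t$ weight $\tau\ge0$. A star denotes the leading form.

**Lemma 4.** *The form $J^*$ is $\sigma$-invariant. If $F$ has weight $1+\tau$, then $J^*$ is also $\sigma'$-invariant, with $F$ replaced by $F^*$. If $F$ has smaller weight, then $J^*$ does not depend on $s$.*

*Proof.* The reflection $\sigma$ preserves the weights. So does $\sigma':(t,\eta)\mapsto(t+\eta,-\eta)$, provided $\eta$ has weight at most $\tau$. If that weight is smaller than $\tau$, then $\sigma'$ acts on leading forms as $\xi\mapsto-\xi$. The product of the two reflections then acts as $s\mapsto s+\xi$. ∎

When $F^*=F_1(t)s$, put $\kappa=\xi/F_1$, so that $s=\kappa\eta$. Both reflections reverse $\kappa$, and
$$\sigma:\ \underline t\mapsto 2t-F_1(t)-\underline t,\qquad \sigma':\ t\leftrightarrow\underline t .\tag{6}$$

## 3. Derivation of the class

**Problem.** Find all admissible $I$ with $m\ge3$ for which (2) has a polynomial invariant independent of $I$.

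**Theorem 1.** *Up to affine equivalence, the solutions are exactly the eighteen families of Table 1.*

| Row | $A$ | $C$ | $R$ (see §4.1) |
|---|---|---|---|
| 1 | $g(s)g(t)$, $\deg g\ge2$ | $0$ | $g(t)$ |
| 2 | $b_2x^2+b_1x+b_0$ | $b_2x^4+2b_1x^3+c_2x^2+c_1x$ | $A$ |
| 3 | $x$ | $x^3+\nu x^2+cx$ | $(x+\nu)A$ |
| 4 | $(s-t)^2+b$ | $-(s-t)^4+c(s-t)^2$ | $A$ |
| 5 | $v(b_2v^2+b_1v+b_0)$ | $b_2v^4+2b_1v^3+c_2v^2+c_1v$ | $A/s$ |
| 6 | $v(v+b)$ | $v^3+\nu v^2+cv$ | $(v+\nu-2b)A/s$ |
| 7 | $v^2+b_1v+b_0$ | $v^3+2b_1v^2+cv$ | $tA$ |
| 8 | $v\pi$ | $\pi^2+c\pi$ | $s^2t(t^2-1)$ |
| 9 | $v$ | $(s^2+t^2)^2+c(s^2+t^2)$ | $s^2t$ |
| 10 | $v$ | $-(s^2-t^2)^2$ | $s^2t$ |
| 11 | $v(v+b)$ | $v^3+3bv^2+cv+\mu vx$ | |
| 12 | $v(v+b)$ | $v^3+2bv^2+cv+\mu(v+b)x$ | |
| 13 | $v^2$ | $v^3+\nu v^2+cv+\mu(v-\nu)x$ | |
| 14 | $v$ | $v(s^2+3v+t^2+\nu x+c)+ax$ | |
| 15 | $v$ | $v(3v-s^2-t^2+c)+ax$ | |
| 16 | $(s^2-b)(t^2-b)$ | $(2v+\nu)A+cv+ax$ | |
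| 17 | $x$ | $x^3-\mu x^2+\mu v+cx$ | |
| 18 | $x$ | $x(s^2+3v+t^2+\nu x+c)$ | |

**Table 1.** Here $\pi=(s^2-1)(t^2-1)$. The constants are free, except that $(b_1,b_2)\neq(0,0)$ in rows 2 and 5.

The rest of this section proves that no other case occurs.

### 3.1. The case $d\le0$

Lemma 4 with $\tau=0$ gives $J^*=f(t)\xi^n$. Hence $B=1$, $\ell=\ell(t)$ and $\gamma\le1$, and $m\ge3$ forces $\delta\ge2$. The polynomial in (5) has degree at most one in $t$, so it vanishes. Thus $\tilde\ell E^n$ is independent of $s$, and $C$ is constant. This is row 1.

From now on $d\ge1$, so $m=\gamma\in\{3,4\}$.

### 3.2. The cases $\gamma=4$ and $\beta=2$

Here $J$ attains the bounds of Lemma 1. By (4), $\ell=\ell(s)$ if $\gamma=4$, and $\ell=\ell(t)$ if $\beta=2$. Comparing the leading coefficients of $J_n$ and $J_{-n}$ shows that, after scaling $J$, we have $\ell=\lambda^n$. Here $\lambda$ is monic over $\mathbb C$, of degree $2-\beta$ in $s$ and $4-\gamma$ in $t$.

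Put $R=\lambda g(t)B$ and $S=\tilde RF$, so that $J_n=R^n$ and $J_{-n}=S^n$. As polynomials in $s$, $R$ is quadratic and $S$ is quartic. Lemma 1 gives
$$S_4=\epsilon R_2,\qquad S_3=2\epsilon R_1,\tag{7}$$
with $\epsilon^n=1$.

Under (7), $\epsilon R\xi^2+\frac12\xi\,\partial_sS+S$ is symmetric in $s,s'$. It suffices to check this for $(\epsilon R,S)=(s^2,s^4)$, $(s,2s^3)$, $(1,0)$, and for $R=0$ with $\deg S\le2$. So $\sigma$ changes the sign of
$$K=\epsilon R\xi+\tfrac12\partial_sS+\tilde R\eta .\tag{8}$$

The exponents of the $\sigma$-invariant $J-K^n$ lie in $[2-n,n-1]$. Its coefficient of $\xi^{n-1}$ is $\frac n2R^{n-1}(\widetilde{\partial_sS}-\epsilon^{-1}\partial_sS)$. By Lemma 1 this has degree at most $2n-3$ in $s$. So $\epsilon^{-1}\partial_sS$ is the polynomial part, in $s$, of $\widetilde{\partial_sS}$. It is therefore a polynomial in $t$ as well, and so
$$\widetilde{\partial_sS}=\epsilon\,\partial_sS,\qquad \epsilon=\pm1.\tag{9}$$

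Let $\gamma=3$. Then $\beta=2$ and $g=1$, and we may take $\lambda=t$, so $S=sE$. The coefficient of $h$ in (9) gives $\epsilon=1$, and then $s\partial_sC=t\partial_tC$. So $C$ is a cubic in $v$. Now (7) and the symmetry of $A$ give row 7.

Let $\gamma=4$, and put $\rho=g/\lambda$. Then (7) and (9) give
$$\lambda C_4=\epsilon g^2B_\beta,\qquad \rho(t)\,\partial_tC=\epsilon\rho(s)\,\partial_sC .$$

Suppose $C_4$ is not constant. The leading terms in $s$ show that $\deg\rho=1$, $\epsilon=1$, $\deg C_4=4$ and $\rho\propto C_4/C_4'$. Hence $gB_\beta\propto C_4'$. Since $\lambda$ is a polynomial, every root of $C_4$ is a root of $g$, and so is multiple. Up to an affine change there are two cases.

- If $C_4\propto t^4$, then $C=C(v)$, $g=t^{3-\beta}$ and $R=A/s$. Now (7) gives row 5.
- If $C_4\propto(t^2-1)^2$, then $C$ is quadratic in $\pi$, $A\propto\pi(v+b)$ and $R\propto s(t^2-1)(v+b)$. As $S_3=0$, we get $b=0$ and row 8.

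Suppose $C_4$ is constant. Then $1/\rho\propto gB_\beta$ and $2\delta+\deg B_\beta=2-\beta$.

- If $\beta=2$, then $C$ is a polynomial in $s+\epsilon t$ and $R=A$. Now (7) gives rows 2 and 4.
- If $\beta\le1$, we may take $A=v+b$, $R=sA$ and $\rho=1/t$. Then $C$ is a polynomial in $s^2+\epsilon t^2$, and $S_3=0$ forces $b=0$. These are rows 9 and 10.

### 3.3. The total degree

From now on $\gamma=3$ and $\beta\le1$, so $2n\le M\le3n$. Let $\Phi$ be the leading form of $J$ for $\tau=1$, and let $N\ge n$ be its degree.

We claim that $\deg F\le2$. Otherwise $J_{-i}\xi^{-i}$ has larger degree than $J_i\xi^i$ for $i>0$, so $\Phi$ has $k_+\le0$. Lemma 1 gives $k_-\deg_sC^*\le2k$, while $\deg_sC^*\ge2$. Hence $k_+=0$. The coefficient $\Phi_0$ is symmetric, of degree at most $k_-$ in $s$, so $N\le2k_-$. In particular $k_->0$ and $\deg_sC^*=2$. Since $\gamma=3$ and $\deg F\ge3$, this gives $\deg C-\delta\ge4$. The lowest term of $\Phi$ then has degree at least $3k_-$, a contradiction.

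So $d=3$ is impossible. If $d=2$, we may take $A=v+b$ with $\deg C\le4$, or $A=x$ with $\deg C=3$.

Whenever $F^*=p(s^2+t^2)+qv$, the form $\Phi$ is a polynomial on the cone $\xi\eta=F^*$. It is invariant under $\iota$ and under the shift $T$ of
$$w_4+pw_3+(q-2)w_2+pw_1+w_0=0.\tag{10}$$
If $T^5$ is scalar, the characteristic polynomial of (10) divides some $z^5-c$. This forces $(p,q)=(\pm1,3)$ and $T^5=p$.

### 3.4. The case $A=v+b$

Write
$$C=v\big(p(s^2+t^2)+qv\big)+c_3(s^3+t^3)+\nu vx+c_2(s^2+t^2)+cv+ax .$$

**The subcase $p\ne0$.** Let $t^y\Theta$ be the term of $\Phi$ of lowest order in $t$. By Lemma 2, $k_+\le y$, and the lowest coefficient of $\Theta$ is divisible by $s^{3k_-}$. So $2k_-\le N-y$. Lemma 1 gives $N-y\le2k_++k_-$, and therefore $N\le5y$.

Thus $\Phi$ vanishes to order at least $N/5$ on every conic $w_j=0$ of the quadric. The conics with $0\le j\le4$ are distinct, so there are exactly five. Hence $T^5$ is scalar, $(p,q)=(\pm1,3)$, and $\Phi\propto(w_0\cdots w_4)^y$.

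The top term of $\Phi$ in $\xi$ is a multiple of $(st^2\xi^2)^y$, so $b=0$ by Lemma 2. Also $\deg\ell\le N-2n\le n/2$, so $c_3=c_2=0$ by Lemma 3(a). For $p=1$ this is row 14.

For $p=-1$, $F$ equals $F^*(s+\nu,t+\nu)$ up to terms of degree at most $0$. In the variables $w_j+\nu$, the parts of $J$ of degrees $N$ and $N-1$ are therefore both $T$-invariant. As $T^5=-1$, the second part vanishes. So $J_{2y}$ agrees with a multiple of $(s+\nu)^y(t+\nu)^{2y}$ in its top two degrees. Since $t^{2y}$ divides $J_{2y}$, we get $\nu=0$ and row 15.

**The subcase $p=0$ does not occur.** Here $c_3\ne0$. Using Lemma 3(a) when $b=0$, we see that $(v+b)^i$ divides $J_i$ and $E^i$ divides $J_{-i}$ in $\mathbb K[s,t]$. If $q=0$, then $\Phi$ is independent of $s$ by Lemma 4. Only its symmetric $\xi^0$ term can then survive, and that term is constant. So $q\ne0$.

Give $s,\xi$ weight $2$ and $t$ weight $1$, so that $E^*=s^2(qt^2+c_3s)$. Then $t$ divides $J^*$. Otherwise the $t^0$ coefficient would have $k_+\le0$ and $3k_-\le2k$, and would be constant.

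Let $t^j\Theta$ be the term of $J^*$ with the highest power of $t$, and let $e=\deg\Theta$. The divisibilities give $k_+\le e/2$ and $k_-<j/2$. This term is a leading form for which $F^*=qv$. So it equals $\kappa^e\mathcal Q(t,\underline t)$, where $\mathcal Q$ is a binary form of degree $e+j$, invariant up to sign under (6).

The form $\mathcal Q$ is divisible by $\eta^{e-k_+}t^{j-k_-}$, and these exponents add up to more than $(e+j)/2$. Neither of the lines $\eta=0$ and $t=0$ is fixed by $\sigma\sigma'$. So they lie in one orbit, of length at most three. This orbit also contains $\underline t=0$, which forces $q=1$.

Rescale so that $c_3=1$, and use the coordinates
$$u=1/s,\qquad \zeta=1/s'-u,\qquad Y=ss't+b(s+s').$$
Then $t$ is a polynomial in $u,\zeta,Y$, and $(v+b)\xi=(b/u-Y)\zeta/u$. So $J$ is a Laurent polynomial in $\zeta$, and Lemma 1 applies to $(u,\zeta)$. For $\hat Y=Y+t^2+c_2t$, the recurrence (2) reads
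$$\sigma'\hat Y=-\hat Y-\Omega,\qquad \Omega=\nu s(s+t+\underline t)+t\underline t+(c-4b)s+a .$$
On leading forms, $\sigma'$ acts by $(u,\zeta,Y)\mapsto\big(u,\,(u^2+Y^{-2}u^{-3})/\zeta,\,-Y\big)$.

Let $f$ be a $\sigma$-invariant form such that $\sigma'f-f$ involves only $\zeta^{-1},\zeta^0,\zeta$. Then $f$ is bilinear in $1/s,1/s'$. Otherwise $k_+=k_-\ge2$, and the lowest coefficient is divisible by $(Y^2u^5+1)^{k_-}$, against Lemma 1. If moreover $\sigma'f-f$ has no $\zeta$ term, then $f$ depends on $Y$ alone. In particular we may take $J^*=Y^y$, with $y>0$ even.

Now let $f$ be the leading form of $J-\hat Y^y$. The weight of $Y$ is $5$, and that of $\Omega$ is $4$ or $2$. So the weight of $f$ lies between $5y-3$ and $5y-1$, and $f$ is not a power of $Y$. Hence $\sigma'f-f=-yY^{y-1}\Omega^*$. If $\nu\ne0$, then $\Omega^*=\nu u^{-2}$ has no $\zeta$ term, a contradiction. If $\nu=0$, the $\zeta$ coefficient of $\Omega^*$ is $-Y^2u^3$, which no bilinear $f$ can produce.

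### 3.5. The case $A=x$

Let $Z$ be the curve $\Phi=0$, of degree $2N$, on the quadric $\xi\eta=F^*$ in $\mathbb P^3$. Let $X_j$ be the section $x_j=0$, and let $P_j$ be the point $w_{j-1}=w_j=w_{j+1}=0$.

For a curve $\Gamma$, let $m_j(\Gamma)$ be the sum of its multiplicities at $P_j$ and at the infinitely near point in the direction $x_{j-1}=x_j=0$. If $x$ divides $B^*$, then $x^i$ divides $\Phi_{\pm i}$, and so $m_j(Z)\ge N$.

**Lemma 5.** *Let $x$ divide $B^*$. Let $F^*=p(s^2+t^2)+qv$, with $p\ne0$ or $(p,q)=(0,1)$. Then $(p,q)$ is $(1,2)$, $(2,4)$ or $(1,3)$. In the second case $\Phi\propto(x_0x_2)^{N/2}$, and in the third $Z$ contains $X_1$.*

*Proof.* Four consecutive $P_j$ span $\mathbb P^3$, and at least five $P_j$ are distinct. Put $\phi=2p-q$. If $\phi\ne0$, then $X_1$ is the conic $s=1$, $t=-1$, $\eta=\phi/\xi$. On it
$$x_3=(1-p)\xi-\phi/\xi-\phi,\qquad x_{-1}=(1-p)\phi/\xi-\xi+\phi .\tag{11}$$

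*Case 1: $\phi\ne0$ and $Z$ contains $X_1$,* with multiplicity $o$. On $X_1$, the function $\Phi/x^o$ has exponents in $[-o,o]$, so it has at most $2o$ zeros with $\xi\ne0,\infty$. Every other conic $X_j$ contributes $o$ times the zeros of $x_j$. The conics $X_3$ and $X_{-1}$ are distinct, so (11) forces $p=1$. Then $x_3$ and $x_{-1}$ use up all the zeros. But $x_4=\phi(1+\xi)$ also has a zero, so $X_4=X_{-1}$. Hence $\phi=-1$ and $q=3$.

*Case 2: $\phi=0$ and the lines $L_j=\{x_{j-1}=x_j=0\}$ are finite in number.* Here $X_j=L_j\cup L_{j+1}$, so this case holds whenever $Z$ shares a component with some $X_j$. The map $T$ has a Jordan block at $-1$, so all the $P_j$ are distinct. Each line thus contains infinitely many points at which $Z$ has multiplicity at least $N/2$. It therefore lies in $Z$ with multiplicity at least $N/2$, and there are at most four lines. At $P_1$ we have
$$(x_0,\dots,x_4)=\big(0,\,0,\,1,\,1-p,\,(p-1)(p-2)\big).$$
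So either $p=1$ and there are three lines, or $p=2$ and there are four. In the latter case $\Phi\propto(x_0x_2)^{N/2}$.

*Case 3: neither of the above.* Then $(p,q)\neq(2,4)$, and $Z$ shares no component with any $X_j$. We derive a contradiction.

A component $\Gamma$ of degree $e$ satisfies $m_j+m_{j+1}\le\Gamma\cdot X_j=e$. Since $m_j(Z)\ge N$, equality always holds, so $m_j$ is 2-periodic.

The delta invariant of $\Gamma$ at $P_j$ is at least $m_j(m_j-2)/4$, with equality only for even $m_j$. Its sum over $P_1,\dots,P_4$ is at least $e^2/4-e$, while the arithmetic genus is at most $e^2/4-e+1$. If $m_5\ge3$, then $\Gamma$ is singular at $P_5$, so all these estimates are equalities. Then $m_5=m_1$ is even, and $P_5$ contributes at least $2$, which is impossible. So all $m_j\le2$, and $e\le4$.

- If $e=1$, the line joins $P_j$ to $P_{j+2}$. It lies on the quadric only if $p=0$.
- If $e=2$, the conic cannot contain four consecutive points. Up to a shift, its plane therefore lies in each of the spans $\langle x_0,x_1\rangle$, $\langle x_2,x_3\rangle$, $\langle x_4,x_5\rangle$. This needs $\phi=0$. The only relation among $x_0,\dots,x_3$ is then $x_0+(p-1)(x_1+x_2)+x_3=0$, and we get $p=2$, which is excluded.
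- If $e=3$, then $m_1\ne m_2$, so there are at least six points $P_j$. The twisted cubics $\Gamma$ and $T\Gamma$ are distinct and contain them all, which is impossible.
- If $e=4$, all $m_j=2$. Suppose $\Gamma$ is cut out by a quadratic form $G$. It meets its images under $\iota$ and $\sigma$ at least ten times, so it is invariant. Thus $G=x(\pm\xi+\eta)+G_0(s,t)$, and $\xi G$ is symmetric in $s,s'$. So $G_0=\frac12\partial_s(xF^*)$. The symmetry $\iota$ then gives $F^*=px^2$, and the symmetry of $\xi G$ gives $p=2$, which is excluded.

So the quadric is smooth, and every component is a quartic of type $(1,3)$ or $(3,1)$ or, for $p=0$, a line.

If $p\ne0$, both types of quartic occur, since $Z$ has type $(N,N)$. They meet ten times, and at least twice at each $P_j$. So $T^5$ is scalar and $(p,q)=(\pm1,3)$. Now $\Phi=cw_1^N$ on $X_1$ and $\Phi=cw_3^N$ on $X_3$, with $c\ne0$. So $\omega=w_3/w_1$ is a root of unity on $X_1\cap X_3$. For $p=1$ this fails at $P_1$. For $p=-1$, (11) gives $2\omega^2+\omega+2=0$, so it fails again.

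If $p=0$, the two possible lines are disjoint, so a quartic occurs. It meets its shift twelve times, so it is $T$-invariant. But $T$ acts on the two rulings with orders $2$ and $3$, so it preserves no graph over either ruling. ∎

Now let $C=xF^*+\nu x^2+cx+\mu v$. We treat the three cases in turn.

**The case $(2,4)$.** The function $K=x(\xi+\eta)+\frac12\partial_sC$ changes sign under $\sigma$. The function $\hat K=K+\mu(s-t)/4$ is fixed by $\iota$ and has leading form $x_0x_2$. So $\hat K$ and its shift add up to $\frac\mu4(w_1-2w_2+w_3)$.

Write $J=\hat K^{N/2}+f+\cdots$, with $f$ of degree $N-1$. Then $Tf-f$ is a nonzero multiple of $\mu(x_0x_2)^{N/2-1}(w_1-2w_2+w_3)$. The 4-periodic solution $w_j=(-1)^j+\mathrm i^j$ lies on the cone, and $x_0x_2$ is nonzero and alternates in sign along it. Summing over a period gives $\mu=0$. This is row 2 with $b_2=0$.

**The case $(1,3)$.** Put $\rho_j=w_j^2/(x_{j-1}x_j)$. By (3), $w_{j+5}-w_j=\mu(\rho_{j+2}-\rho_{j+3})$ up to lower degree. If $\mu\ne0$, then $\Phi$ is annihilated by the vector field $\dot w_j=\rho_{j+2}-\rho_{j+3}$, with indices modulo $5$.

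Write $\Phi=x^o\Theta+O(x^{o+1})$, where $o>0$. On $X_1$, (10) and (11) give $\dot x=\rho_3-\rho_0=\xi-1/\xi$, while $\dot\xi=\xi/x+O(1)$ near $X_1$. Hence
$$o\,(\xi-1/\xi)\,\Theta+\xi\,\partial_\xi\Theta=0 .$$
This has no nonzero rational solution. So $\mu=0$, which is row 18.

**The case $(1,2)$.** If $\mu=0$ we have row 3. Otherwise scale to $\mu=1$, and give $s,\xi$ weight $1$ and $x$ weight $0$. Put $r=s/\xi$ and $\rho=x/r$. By Lemma 2, the leading form of $J$ is $s^L\mathcal P(r,\rho)$, with $\mathcal P$ a polynomial. We may take $L>0$ even.

The reflections $\iota$ and $w_j\mapsto w_{5-j}$ preserve these weights. The first makes $\mathcal P$ symmetric. To leading order the second fixes $\xi$, and (3) gives $x_1+x_3=r^2+r-\nu$. So $\mathcal R=r^L\mathcal P(r,x/r)$ is invariant under
$$\vartheta(r,x)=(-1-r,\ r^2+r-\nu-x).$$

Let $f(r)\rho^e$ be the top term of $\mathcal P$ in $\rho$. Then $r^{L-e}f(r)$ is invariant up to sign under $r\mapsto-1-r$. As $r\to\infty$ with $\rho$ fixed, the image $(r_1,\rho_1)$ under $\vartheta$ has $r_1\sim-r$ and $\rho_1-r_1\to\rho+1$. The symmetry of $\mathcal P$ therefore gives $f(\rho)=f(-2-\rho)$. So $f(r)/(r+1)^{L-e}$ is periodic up to sign, hence constant. In particular $e\le L$.

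Now $\mathcal R$ has multiplicity at least $L$ at the origin, and so also at $\vartheta(0,0)$. Thus $\mathcal P$, of bidegree $(e,e)$, has multiplicity at least $L$ at $(-1,\nu)$ and at $(\nu,-1)$. Suppose $\nu\ne-1$. By Bézout's theorem, $e=L$ and $\mathcal P$ is a product of bilinear factors through both points. As $f$ is constant, $\mathcal P\propto(r+\rho+1-\nu)^L$. But then $\mathcal R$ is not $\vartheta$-invariant. So $\nu=-1$, which is row 17.

### 3.6. The case $d=1$

Take $g$ and $B_\beta$ monic, and put $\alpha(t)=gB_\beta$, so that $F_1=C_3/\alpha$. Either $\deg\alpha=2$, or $\deg\alpha=1$ and $B=x+b$.

Take $\tau=0$ and $M$ even. Then $J^*=\kappa^M\mathcal Q(t,\underline t)$, where $\mathcal Q$ is invariant under (6), and
$$\mathcal Q=\sum_{|i|\le n}Q_i(t)\,\eta^{M-i},\qquad Q_i=\ell_i^+C_3^{\,i},\qquad Q_{-i}=\ell_i^-B_\beta^{\,i}\quad(i\ge0).\tag{12}$$
Here $\ell_i^+$ is the coefficient of $s^{M-(1+\beta)i}$ in $\ell_i$, and $\ell_i^-$ is that of $s^{M-2i}$ in $\tilde\ell_i$. In particular, $\mathcal Q$ lies in the ideal $(C_3,\eta)^M$. If $M=2n$, then (4) gives
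$$\ell=\ell(s),\qquad \deg\ell\le(1-\beta)n,\qquad Q_{-n}=\ell(t)B_\beta^n .\tag{13}$$

The diagonal $\underline t=t$ has multiplicity at least $M-n$ in $\mathcal Q$, and $\deg_\eta\mathcal Q\le M+n\le3(M-n)$. So its orbit under (6) has degree at most $3$ in $\underline t$. With $\theta=t-F_1$, this orbit contains $\underline t=\theta(t)$ and $t=\theta(\underline t)$.

Hence $\theta$ is constant, or an involution, or a Möbius map with $2\theta^{-1}=t+\theta$. In the last case $\theta$ is affine, since a finite pole would make it an involution, and its slope is $-2$. After an affine change, $F_1$ is $3t$, $t-1/t$, $2t$ or $t$.

**$F_1=3t$ does not occur.** The orbit has degree $3$, so $M=2n$ and $\mathcal Q=c\big(\eta(\eta+3t)(2\eta+3t)\big)^n$. By (13), $B_\beta=1$ and we may take $\ell=1$, so $2^nc=1$. The coefficient $Q_n$ gives $3^nc=1$, a contradiction.

**$F_1=t-1/t$ does not occur.** Here $\alpha(0)=0$. The polynomial $\Lambda=\eta(t\underline t-1)$ is fixed by $\sigma$ and reversed by $\sigma'$. Any polynomial fixed by $\sigma$, and by $\sigma'$ up to sign, restricts on the diagonal to some $f$ with $f(t)=\pm f(1/t)$, hence to a constant. By induction, $\mathcal Q$ is a polynomial in $\Lambda$.

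If $\alpha=t$, then $\beta=1$, and Lemma 3(a) gives $\ell=s^nf(t)$ and $M=3n$. So $\mathcal Q\propto\Lambda^{2n}$ and $Q_{-n}\propto t^{2n}$. But (12) gives $Q_{-n}\propto t^n$.

Let $\alpha=t(t-t_1)$. If $t_1\ne\pm1$, the ideal condition forces $\Lambda^M\mid\mathcal Q$, which is too large. So we may take $t_1=1$. Give $t-1$ and $\eta$ orders $1$ and $2$. Then $\Lambda$ has order $3$ and $\mathcal Q$ has order at least $2M$. So the top power $\Lambda^j$ in $\mathcal Q$ has $i=2j-M>0$, and $\ell_i^-B_\beta^i\propto t^j$.

Hence $g(1)=0$ and $\ell_i^-(1)\ne0$. Lemma 3(c), with $\omega=2$ and $L=M$, gives $M=2i$. So $i=n$ and $\deg Q_{-n}=3n/2$, against (13).

For the last two cases, let $w_3\to\infty$ with $s,t$ fixed. Then $J\sim J_nw_3^n$, and (3) gives
$$w_4=\theta(t)-\big(sF_1(t)+F_0(t)\big)/w_3+\cdots .\tag{14}$$

**The case $F_1=2t$.** Now $\mathcal Q$ is a symmetric polynomial in $t^2$ and $\underline t^2$.

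*Suppose $\alpha$ has a root $t_1\ne0$.* The quotient $\mathcal Q/(\underline t^2-t^2)^{M-n}$ has degree at most $(3n-M)/2$ in each of $t^2,\underline t^2$. It has multiplicity at least $n$ at $(t_1^2,t_1^2)$. So $M=2n$, and the quotient is a multiple of $\big((t^2-t_1^2)(\underline t^2-t_1^2)\big)^{n/2}$. Then (13) gives $\beta=0$, and $Q_n$ gives $g=t^2-t_1^2$. By Lemma 3(a), $g$ divides $C_2$. This is row 16 with $b\ne0$.

*Suppose $\alpha=t^2$.* Then $A=v(v+b)$, and
$$C=2v^3+\nu v^2+\mu vx+cv+c_2(s^2+t^2)+ax .$$
Take a homogeneous part of $\mathcal Q$ of degree $e$, exactly divisible by $\eta^y$. The ideal condition gives $e+2y\ge3M$. This part is $(\underline t^2-t^2)^y$ times a form that is symmetric up to sign, so its degree in $\underline t$ is at least $y+e/2$. Hence $M=2n$, and (13) with Lemma 3(a) gives $c_2=0$.

By (14), $w_3(w_2+w_4)\to-2v-F_0(t)$, where $F_0=\nu-2b+\mu/t$. The reflection $w_j\mapsto w_{6-j}$ fixes this limit and reverses $t$. Therefore
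$$J_n(s,t)=J_n(-s-\mu/t^2,\,-t).$$
If $b\ne0$, then $J_n\propto t^n(v+b)^n$. So $\mu=0$, and (5) gives $a=0$. This is row 5 with $b_2=0$. If $b=0$, then $J_n=\ell(s)t^{2n}$. Again $\mu=0$, by the identity if $\ell$ is not constant and by (5) if it is. This is row 16 with $b=0$.

*Suppose $\alpha=t$.* Then $A=v(x+b)$, and $F^*=2v$ for the total degree. There are four points $P_j$. Put $Y_1=xw_0+v$ and $Y_2=xw_3+v$, so that $TY_1=Y_2$ and $TY_2=-Y_1$.

A general member of the pencil $Y_2=cY_1$ is an irreducible quartic with all $m_j=2$. Since $m_j(Z)\ge N$, it meets $Z$ only at the $P_j$. So, after squaring $J$, $\Phi$ is a symmetric form in $Y_1,Y_2$. Its term $Y_2^iY_1^{i'}$ with the largest $i$ has $i\ge i'$. That term gives the top coefficient $x^i\big(t(t+2s)\big)^{i'}$, which must be divisible by $t^i$.

Thus $\Phi\propto(Y_1Y_2)^i$, $N=4i$, and $\tilde\ell_i^{\,*}\propto(s+2t)^i$. This contradicts Lemma 3(c) with $\omega=3$ and $L=N$.

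**The case $F_1=t$.** Now (6) generates a dihedral group, and $\mathcal Q$ is a polynomial in $\Delta=t\underline t\eta$ and $\Sigma=t^2-t\underline t+\underline t^2$. Each monomial $\Delta^y\Sigma^z$ in it has $y\ge M-n$ and $2(y+z)\le M+n$.

For $t_1\ne0$, the functions $\Delta,\Sigma$ are local coordinates at $(t_1,t_1)$, so $\mathcal Q$ has multiplicity less than $M$ there. Hence $\alpha$ has no nonzero root. Lemma 5 excludes $\alpha=t$. So
$$A=v(v+b),\qquad C=v^3+\nu v^2+\mu vx+cv+c_2(s^2+t^2)+ax .$$

We have $\deg_sJ_n\le2n$ and $\deg_t\ell\le n$. If either bound is attained, then $M=3n$ and $\mathcal Q\propto\Delta^{2n}$, so (12) gives
$$\ell_n^+\propto t^n,\qquad \ell_n^-\propto t^{\delta n}.\tag{15}$$
If $c_2\ne0$, Lemma 3(a) and (15) give $J_n\propto\big(st^2(v+b)\big)^n$ and $J_{-n}\propto(sE)^n$. The last part of Lemma 1 then gives $C_2=2bt^2$, a contradiction. So $c_2=0$.

Put $\chi(y)=(\mu y+a)/(y+b)$. If $\chi=0$ we have row 6, so assume $\chi\neq0$. As $w_3\to\infty$, equations (14) and (3) show that $y=w_3w_4$ and $y'=w_4w_5$ have finite limits:
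$$y=b-\nu-v-\mu/t,\qquad z:=y'-y=\chi(y)/t .$$
Wherever $z$ and $\chi(y)$ are finite and nonzero, $(y,y')$ are coordinates on the $(s,t)$-plane. The reflection $w_j\mapsto w_{8-j}$ fixes $w_4$ and exchanges $y,y'$. Therefore
$$\Psi=J_n\,y^n\quad\text{is symmetric in } y,y' .$$
We call the image of a curve under this exchange its *mirror*. There are four cases.

*(a) $a=\mu b$.* Here $\chi=\mu$ and $y'=b-\nu-v$, so $(v+\nu-b)^n$ divides $J_n$. Suppose $\nu\ne2b$.

If $b\ne0$, then $J_n$ also vanishes to order $n$ on $v+b=0$ and on its mirror $st^2+bt+\mu=0$. This gives $\deg_sJ_n\ge3n$, which is too large.

If $b=0$, then $\ell=(v+\nu)^nf(s)$, and $\deg f=n$ by (15). The mirror of a line $s=s_0$ is $(s+s_0)t^2+\mu=0$, on which $\Psi$ does not vanish. This is again a contradiction. So $\nu=2b$, which is row 12.

*(b) $a\ne\mu b$ and $ab\ne0$.* The mirror of $y=0$ is the irreducible curve $ty(y+b)+\mu y+a=0$, of degree $2$ in $s$. Together with the factor $(v+b)^n$, it gives $\deg_sJ_n\ge3n$. So this case does not occur.

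*(c) $a=0$ and $b\mu\ne0$.* Here $(v+b)y=(3b-\nu)y-y'(y+b)$. If $\nu\ne3b,4b$, the mirror of $v+b=0$ is the irreducible curve $t(v+b)(y+b)=\mu(\nu-4b)$. It has degree $2$ in $s$, which is impossible as in (b).

If $\nu=4b$, then $\Psi$ is $\ell\,y^n/(y+b)^n$ times a symmetric function. So this quotient is symmetric, and by Lemma 1 it has no pole at $y=-b$. That is, $\ell=O(t^{-n})$ as $t\to\infty$ with $t(v+2b)$ fixed. The degree bounds then give $\ell=\sum_je_js^j(v+2b)^{n-j}$ with constant $e_j$, and (15) leaves $\ell\propto(v+2b)^n$. But then the quotient is a multiple of $y'^n$, which is not symmetric. So $\nu=3b$, which is row 11.

*(d) $b=0$ and $a\ne0$.* By Lemma 3(b), $\ell=s^nf$. Thus $\Psi=fY^n$, where
$$Y=st^2y=-\big(\mu yy'+(a+\mu\nu)y+a\nu\big)/z .$$
The exchange sends $Y$ to $Y'=a+\mu\nu-Y$. Suppose $a+\mu\nu\ne0$. Then $Y'=s^2t^3+\nu st^2+\mu st+a+\mu\nu$ is irreducible.

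If $\nu\ne0$, the curve $Y'=0$ is the mirror of $s=0$. So $Y'^n$ divides $f$, against $\deg_t\ell\le n$.

If $\nu=0$, this curve is $y'=0$. Let $j$ be the order of $f$ on it. Along its mirror $y=0$, the functions $s,t,Y,Y'$ have orders $2,-1,1,0$. The symmetry of $\Psi$ gives $j\ge n-(n-3j)$. So $j=0$ and equality holds, which means that $f$ contains the monomial $t^n$. Then $\ell$ contains $s^nt^n$, against (15).

So $a=-\mu\nu$, which is row 13. This completes the proof that the list is exhaustive.

## 4. The maps and their invariants

We now give a second invariant for each row. Each is nonconstant on the level sets of $I$, so this completes the proof of Theorem 1.

### 4.1. Rows 1–10

Take $R$ from Table 1 and put $S=\tilde RF$. Take $\epsilon=-1$ in rows 4 and 10, and $\epsilon=1$ otherwise. In each row $\partial_sS$ is a polynomial, and (7) and (9) hold.

With $h$ replaced by $I$, formula (8) therefore defines a polynomial $K$, affine in $w_0$ and $w_3$. It satisfies $\sigma K=-K$ and $\iota K=\epsilon K$, so $K^2$ is an invariant. For (P.i) and (P.ii), such square roots were found in [6].

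For example, row 9 is
$$w_2(w_3w_4+w_0w_1)+(w_1+w_3)(w_1^2+w_2^2+w_3^2+c)=0,$$
with $K=v(w_0w_2+w_1w_3+w_1^2+w_2^2+c)$.

### 4.2. Rows 11 and 17

Both recurrences have the form $Y_1+Y_2+Y_3+c=0$, with respectively
$$Y_j=v_{j-1}v_j+b(v_{j-1}+v_j)+\mu w_j,\qquad Y_j=x_{j-1}x_j-\mu w_j .$$
So $Y_j$ has period three, and
$$Y_1^2+Y_1Y_2+Y_2^2+c(Y_1+Y_2),\qquad Y_1Y_2(Y_1+Y_2+c)$$
are invariants. Since $I$ is nonconstant when $Y_1,Y_2$ are fixed, there are three independent invariants. Row 11 is (P.iii), for which this was found in [5].

### 4.3. Rows 12 and 13

For row 12, put $G_j=w_{j-1}w_jw_{j+1}+\mu$ and $H=(v+b)(v_0+v_2)+bv+\mu x+c$. The recurrence is $w_2H+(v_2+b)G_3=0$. Hence
$$J=(v+b)G_1G_2H=-(v_1+b)(v_2+b)G_1G_2G_3/w_2 .$$
The first expression is fixed by $\iota$ and the second by $\sigma$, so $J$ is an invariant.

For row 13, put $U=t(v_0+\nu)+\mu$, $V=s(v_2+\nu)+\mu$ and $W=sU+tV+c$. The polynomial
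$$J=(v+\nu)UV(W-\nu v)-\mu\nu W(U+V)-\mu\nu^3\big(s(v_0+\nu)+t(v_2+\nu)\big)-\mu\nu^2(s-t)(sU-tV)$$
is fixed by $\iota$. The recurrence is
$$sU+\sigma(sU)+v_1v_2+\mu t+c-\mu\nu/t=0 .$$
Put $Y=(v_1+\nu)(v_2+\nu)+\mu t$. Expanding shows that, up to a function of $t$ alone, $J$ equals
$$-Y\,sU\,\sigma(sU)-\frac{\mu\nu^2}{t}\,I-\frac{\mu\nu}{t}\,v_1v_2\Big(v_1v_2+2\mu t+c-\nu^2-\frac{\mu\nu}{t}\Big)-\mu\nu^2tY .$$
This is fixed by $\sigma$, so $J$ is an invariant.

### 4.4. Rows 14–16

Row 14 is (P.iv). Row 16 is (P.v) for $b=0$ and (P.vi) for $b\ne0$. These maps have second invariants of pattern $(2,4,4,2)$, given in [5] and in [9, §§3–5].

Row 15 is the recurrence
$$\mathcal E:=w_2\big(v_0+v_3+2v_1+2v_2-w_1^2-w_2^2-w_3^2-w_1w_3+c\big)+a=0 .$$
Put $H=v_2-v_0+s^2-t^2$ and
$$J=v\,(w_1-w_0+w_3-w_2)\big(v_0+v_2-(s-t)^2+c\big)+aH .$$
If a bar denotes the shift, then $\bar J+J=\mathcal E\,(\bar H+H)$. So $J^2$ is an invariant.

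### 4.5. Row 18

The recurrence is
$$w_4x_2+w_0x_1+w_1^2+w_1w_3+w_3^2+3w_2(w_1+w_3)+2w_2^2+\nu(x_1+x_2)+c=0 .$$
By (3), it is equivalent to $w_0+\dots+w_4+\nu=-I/(x_1x_2)$. With $y_j=w_{j-1}+w_j+w_{j+1}+\nu$, this gives
$$J=y_1y_2\,(x_0x_1x_2+I)=-x_1x_2\,y_1y_2y_3 .$$
The first expression is fixed by $\iota$ and the second by $\sigma$. So $J$ is an invariant, of pattern $(2,5,5,2)$.

## 5. Summary and outlook

Theorem 1 and Section 4 give a bound that was not assumed at the outset.

**Corollary 2.** *Let $I$ be admissible with $m\ge3$. If (2) has a second polynomial invariant, it has one of degree at most four in $w_0$ and $w_3$. Outside row 15, degree two suffices.*

The known maps sit in the list as follows.

| Known map | Row |
|---|---|
| (P.i) | 5, with $b_2=0$ |
| (P.ii) | 1, with $\deg g=2$ |
| (P.iii) | 11 |
| (P.iv) | 14 |
| (P.v), (P.vi) | 16 |
| [4, §6] | 2, with $b_2=0$ |

Rows 2–7 are inflations of third-order recurrences in the sense of [4, §7]. Row 15 comes from (P.iv), with $\nu=0$ and an alternating constant term, through $w_j\mapsto(-1)^jw_j$. We have not found rows 8–10, 12, 13, 17 or 18 in the literature.

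Rows 6, 7, 12, 13 and 15 lie inside the eleven-parameter space of [5], and their second invariants above exceed the pattern prescribed there. Row 17 has exactly the two patterns of [5] but lies outside that space.

We have not treated $m\le2$, a range that contains the map of [4, §5]. Nor have we treated rational first invariants, or first invariants without the factor $w_3-w_1$. Two invariants do not imply integrability, as (P.ii) shows [6]. The degree growth and the Poisson structures of the new maps remain to be determined.
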